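\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem*{mainlemma}{Main Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\start}{\mathit{start}}
\newcommand{\finish}{\mathit{finish}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\sloppy

\title{Two-way nondeterministic one-counter automata are not closed under complementation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
It is shown that the complement of a certain one-way nondeterministic one-counter language
is not recognized by any two-way nondeterministic one-counter automaton.
Hence, the latter automata are not closed under complementation.
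The language is deterministic context-free,
and therefore the theorem of \v{D}uri\v{s} and Galil
(``Fooling a two way automaton or one pushdown store is better than one counter for two way machines'',
\emph{Theoret.\ Comput.\ Sci.} 21 (1982) 39--53),
which concerns deterministic automata,
holds for nondeterministic automata as well.
\end{abstract}

\section{Introduction}

A two-way one-counter automaton is a finite automaton
that moves over its input in both directions
and stores one non-negative integer,
which it can increment, decrement and test for zero.
This is the special case of a two-way pushdown automaton with a unary stack.
Since the counter can hold a position in the input,
and the head can serve as a second counter,
lower bounds for this model are hard to obtain.
\v{D}uri\v{s} and Galil~\cite{DurisGalil} proved that
deterministic two-way one-counter automata (2DCA)
are weaker than deterministic two-way pushdown automata.
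Chrobak~\cite{Chrobak84,Chrobak85} developed their technique
and showed that 2DCA are also weaker
than nondeterministic two-way one-counter automata (2NCA).

This technique depends on determinism.
A deterministic automaton that enters a substring with a large counter value
learns little about it:
it leaves on some side, in some state, with the counter changed by some number.
A nondeterministic automaton has a whole set of possible changes to the counter,
and this set may determine the substring completely.
To the author's knowledge,
two basic questions on 2NCA have remained open since that work:
whether they are closed under complementation,
and whether they are weaker than nondeterministic two-way pushdown automata.
Both are answered in this paper.
The main result is a language recognized by a \emph{one-way} nondeterministic one-counter automaton,
whose complement is not recognized by any 2NCA.
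No restrictions are imposed on the running time, on the counter values or on the number of reversals.

Complementation has been investigated for several neighbouring models.
All 2NCA languages lie in nondeterministic logarithmic space,
which is closed under complementation
by the theorem of Immerman~\cite{Immerman} and Szelepcs\'enyi~\cite{Szelepcsenyi}.
Non-closure results for resource-bounded multicounter machines
were obtained by Hromkovi\v{c}~\cite{Hromkovic}
and by Pardubsk\'a and \v{S}tef\'anekov\'a~\cite{PardubskaStefanekova}.
For two-way nondeterministic finite automata,
a recent preprint by OpenAI~\cite{OpenAI}
gives an exponential lower bound on the number of states needed for the complement;
that result is not used here.
Other work on two-way one-counter automata
includes the study of their unary languages by De Biasi and Yakary{\i}lmaz~\cite{DeBiasiYakaryilmaz},
and of the variant without zero tests by Almagor et al.~\cite{AlmagorCadilhacYeshurun}.

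The idea of the proof comes from Martynova and Okhotin~\cite{MartynovaOkhotin},
who established non-closure under complementation for nondeterministic tree-walking automata.
They take a long chain of identical elements constructed for a given automaton,
and insert a \emph{fault} that an automaton can find by guessing.
The correct chain and the faulty chain are not equivalent,
but the simulation works in one direction:
a periodic computation on the correct chain can be reproduced on the faulty one,
by stretching some of its steps and shrinking others until the shifts cancel out.
The same is done here, with the shifts accumulated in the counter.

There is a new difficulty:
whenever its counter is small, a one-counter automaton \emph{can} make sure
that there is no fault at the current position.
For this reason, the language in this paper refers to the number of faults.
The proof shows that, for a suitable choice of positions,
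an automaton verifying the absence of a fault
effectively remembers only a bounded amount of information,
and therefore loses count.
Three more known ideas are involved:
the flatness of two-dimensional vector addition systems, due to Leroux and Sutre~\cite{LerouxSutre};
the use of Ramsey's theorem in lower bounds for counting,
as in Razborov's~\cite{Razborov} bound for nondeterministic branching programs;
and the $n \to n+n!$ pumping method of Stearns et al.~\cite{StearnsHartmanisLewis},
extended to nondeterministic machines by Geffert~\cite{Geffert}.
All the necessary statements, except Ramsey's theorem itself, are proved below.

The second result is that 2NCA do not recognize all deterministic context-free languages,
and hence are weaker than nondeterministic two-way pushdown automata.
They also cannot simulate deterministic two-way automata with two heads.

\section{Two-way one-counter automata}\label{section_definitions}

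An input string $w$ is written on the tape as ${\vdash} w {\dashv}$,
with the end-markers in positions $0$ and $|w|+1$.

\begin{definition}
A \emph{two-way nondeterministic one-counter automaton (2NCA)}
is a quintuple $A=(\Sigma, Q, q_0, \delta, q_{\mathrm{acc}})$, where
\begin{itemize}
\item
$\Sigma$ is an input alphabet and $Q$ is a set of states, both finite,
\item
$q_0, q_{\mathrm{acc}} \in Q$ are the initial state and the accepting state,
\item
$\delta \subseteq Q \times (\Sigma \cup \{\vdash, \dashv\}) \times \{0, +\} \times Q \times \{-1,0,1\}^2$
is the set of transitions.
\end{itemize}
A \emph{configuration} is a triple $(q,x,y)$,
consisting of a state $q$, a \emph{position} $x$ of the head, and a counter value $y \ge 0$.
A transition $(q,a,s,q',x',y')$ is applicable to it
if the symbol in position $x$ is $a$ and the sign of $y$ is $s$.
It leads to $(q',x+x',y+y')$, provided that this is a configuration.

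A \emph{computation} is a finite sequence of configurations connected by transitions.
It is \emph{accepting} if it leads from $(q_0,0,0)$ to $(q_{\mathrm{acc}},0,0)$.
The automaton recognizes the set of all strings on which it has an accepting computation.
\end{definition}

Acceptance by final state reduces to this definition,
because an automaton can return to the left end-marker and empty its counter before accepting.

It is convenient to regard $(x,y)$ as a point in the plane.
Accordingly, the counter value is called the \emph{height} of a configuration,
motion of the head is \emph{horizontal}, and changes to the counter are \emph{vertical}.
The word \emph{distance} always refers to positions on the tape.

\section{Separating language}\label{section_language}

Let the \emph{excess} of a string $a^{i_1}b^{j_1} \ldots a^{i_r}b^{j_r}$,
with all exponents positive, be the number
\begin{equation*}
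	\max(i_1-j_1, 0) + \ldots + \max(i_r-j_r, 0).
\end{equation*}
The language $L$ over the alphabet $\{a,b,c\}$
consists of all strings $wc^t$, with $w \in (a^+b^+)^+$ and $t \ge 0$,
such that the excess of $w$ is greater than $t$.

\begin{theorem}\label{theorem_main}
The language $L$ is recognized by a one-way nondeterministic one-counter automaton,
whereas its complement is not recognized by any 2NCA.
\end{theorem}

The first part of the theorem is easy.
The automaton checks the form of the input in its states.
For each substring $a^{i_h}b^{j_h}$, it guesses whether to select it or to skip it.
In a selected substring, it increments the counter at every $a$ and decrements it at every $b$.
Finally, it decrements the counter at every $c$,
and accepts if the remaining value is positive.
An attempt to decrement zero ends in rejection.

The value reached before the first $c$ is never greater than the excess,
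and it equals the excess if exactly the substrings with $i_h>j_h$ are selected.
Hence, the automaton recognizes $L$.

The second part is proved in Sections~\ref{section_tools}--\ref{section_pumping}.
An arbitrary 2NCA $A=(\{a,b,c\}, Q, q_0, \delta, q_{\mathrm{acc}})$
is fixed throughout these sections.

\section{Straightening, stretching and shrinking walks}\label{section_tools}

On a periodic part of the input, as long as the counter is positive,
the automaton follows a walk in a fixed finite graph.
This section establishes two properties of such walks.

Consider a finite directed graph, possibly with loops and multiple edges,
in which every edge is labelled with a vector from $\{-1,0,1\}^2$.
The \emph{effect} of a walk is the sum of its labels.
Once a starting point in $\mathbb{Z}^2$ is chosen,
a walk visits a sequence of points.

\begin{definition}
A \emph{$K$-line} is a walk $\gamma^r$, with $r \ge 1$,
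where $\gamma$ is a non-empty closed walk of length at most $K$.
The copies of $\gamma$ are its \emph{iterations},
the number $r$ is its \emph{exponent},
and the effect of $\gamma$ is its \emph{vector}.
\end{definition}

Two simple facts will be used repeatedly.
First, every point of a $K$-line differs by at most $K$ in each coordinate
from some point of the segment connecting its ends.
Secondly, if the first and the last iterations lie in a convex set,
then so does the whole $K$-line.

The following lemma is a variant of the flatness theorem of Leroux and Sutre~\cite{LerouxSutre}.
It deals with a half-strip rather than a quadrant,
and allows a bounded violation of the borders, which makes the proof short.

\begin{lemma}\label{lemma_straightening}
For every graph as above, and for every sufficiently large $K$, the following holds.
Every walk contained in a half-strip $[x_1,x_2] \times [y_0,\infty)$
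can be replaced with a walk that has the same first and last vertices and points,
is contained in $[x_1-K,x_2+K] \times [y_0-K,\infty)$,
and consists of at most $K$ pieces,
each a single edge or a $K$-line.
\end{lemma}
\begin{proof}
In this proof, \emph{bounded} means bounded by a constant depending only on the graph.
The proof is by induction on the size of the set $V$ of vertices visited by the walk.
Write the walk as $W_1W_2$, where $W_1$ is the shortest prefix that visits all of $V$.

If $W_2$ misses a vertex of $V$, which is impossible for $|V|=1$,
then $W_1$ is non-empty.
In this case it suffices to apply the induction hypothesis
to $W_1$ without its last edge, and to $W_2$.

Now let both $W_1$ and $W_2$ visit all of $V$.
Then the subgraph induced by $V$ is strongly connected.
In each of the two walks, mark both ends and one occurrence of every vertex,
and delete simple cycles between consecutive marks for as long as possible.
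This leaves two walks $U_1$ and $U_2$ of bounded length, each visiting all of $V$,
and a multiset of deleted simple cycles.

The next step is to get rid of cycles going in opposite directions.
Let simple cycles $\gamma$ and $\gamma'$ in $V$ have effects $(x,y)$ and $(-x',y')$, with $x,x'>0$.
A \emph{bundle} of $x'$ copies of $\gamma$ and $x$ copies of $\gamma'$
has total effect $(0,h)$, for some $h$.
Then there is a closed walk $Z$ in $V$ with effect $(0,jh)$, for some $j \ge 1$.
Indeed, for $h=0$ the empty walk will do.
For $h \neq 0$, take a closed walk through all of $V$ and repeat it $|h|xx'$ times.
Its horizontal effect can be cancelled by inserting copies of $\gamma$ or of $\gamma'$,
and the number of these copies is divisible by $h$.
The vertical effect is then divisible by $h$,
and inserting sufficiently many bundles turns it into $jh$ with $j \ge 1$.
Fix $Z$ and $j$ for each choice of $V$, $\gamma$ and $\gamma'$;
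then both $j$ and the length of $Z$ are bounded.

While the multiset contains $j$ bundles for some pair $(\gamma,\gamma')$,
replace them with the corresponding $Z$.
In the end, either the number of cycles going to the right is bounded,
or the number of cycles going to the left is bounded.

Insert all closed walks of the multiset with non-negative vertical effect into $U_1$,
and the rest into $U_2$, keeping the copies of each closed walk together.
The resulting walk has the original effect
and consists of a bounded number of pieces.
Apart from a bounded number of edges,
it is made of short closed walks, no two of which go in opposite horizontal directions.
So it stays within a bounded distance from the interval between its first and last positions.
Its first half never descends more than a bounded amount below the first point,
and its second half is never more than a bounded amount below the last point.
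\end{proof}

Let $G_a$ be the graph with the set of vertices $Q$,
whose edges are the transitions of $A$ by the symbol $a$ with a positive counter.
A \emph{pass} through $a^m$ is a walk in $G_a$
that begins in position $1$ or $m$, ends in position $0$ or $m+1$,
and stays in $[1,m]$ until its last step.
Heights are not restricted in this definition.
Two passes, possibly through blocks of different length, are \emph{of the same kind}
if they begin in the same state on the same side,
and end in the same state on the same side.

The next lemma says that a pass through a long block
can be both stretched and shrunk, with opposite effects on the counter.

\begin{lemma}\label{lemma_stretch}
There are numbers $m > \lambda \ge 1$, such that,
for every pass through $a^m$ with vertical effect $y$,
there are passes of the same kind through $a^{m+\lambda}$ and through $a^{m-\lambda}$
with vertical effects $y+y'$ and $y-y'$, respectively, for some integer $y'$.
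\end{lemma}
\begin{proof}
Let $K_0$ be given by Lemma~\ref{lemma_straightening} for $G_a$, and let $\lambda=K_0!$.
Let $x_1=2K_0+1$ and $x_2=m-2K_0$,
with $m$ chosen so that $x_2-x_1 \ge (K_0+2)(\lambda+1)$.

Cut the pass at all visits to positions that are at most $x_1$ or at least $x_2$.
Single edges with both ends at most $x_1$ are left in place,
and those with both ends at least $x_2$ are shifted by $\pm\lambda$.
Every other part is a walk within $[x_1,x_2]$ with both ends in $\{x_1,x_2\}$.
By Lemma~\ref{lemma_straightening},
it can be replaced with at most $K_0$ pieces lying within $[K_0+1,m-K_0]$.
There is a subinterval of $[x_1,x_2]$ of length $\lambda+1$
with no ends of these pieces in its interior.

Every piece with ends on different sides of this subinterval is a $K_0$-line
that covers a distance greater than $\lambda$,
and the horizontal component of its vector divides $\lambda$.
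Change its exponent so that it covers a distance greater by $\lambda$,
or less by $\lambda$, respectively.
Then the ends of pieces on the left of the subinterval keep their positions,
and those on the right are shifted by $\pm\lambda$.
All of them now lie in $[K_0+1,m\pm\lambda-K_0]$,
so the pieces lie in $[1,m\pm\lambda]$.

This yields the two desired passes.
The exponents are changed by opposite numbers in the two cases,
and so is the vertical effect.
\end{proof}

\section{The fault and the strings $w(X)$}\label{section_fault}

Let $m$ and $\lambda$ be as in Lemma~\ref{lemma_stretch}, and let $e=a^mb^m$.
The behaviour of $A$ on a chain of copies of $e$ beginning in position $1$
is described by a graph $G$ with the set of vertices $Q \times \mathbb{Z}_{2m}$.
For every transition $(q,s,+,q',x',y')$,
where $s$ is the symbol in the positions congruent to $x$ modulo $2m$,
this graph has an edge from $(q,x)$ to $(q',x+x')$ labelled with $(x',y')$.
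Walks in $G$ are always placed so that positions agree with the residues in the vertices.

Let $K \ge 2m$ be given by Lemma~\ref{lemma_straightening} for $G$.
From now on, a \emph{line} means a $K$-line in $G$.
Let $D=K!$. The \emph{fault} is the string
\begin{equation*}
	f=a^{m+\lambda}b^m \, e^{\frac{D}{2m}-1} \, a^{m-\lambda}b^m.
\end{equation*}
It is obtained from $e^{\frac{D}{2m}+1}$
by moving $\lambda$ symbols between two blocks of $a$ that are at distance $D$.
The length is unchanged, and the excess becomes $\lambda$.

Let $\sigma$ be any string, called the \emph{suffix},
let $\ell$ be a large integer, and let $n=\ell^{10}$.
In the string $e^n\sigma$,
the $n$ positions at which the copies of $e$ begin are called \emph{sites}.
The \emph{zone} of a site $p$ is the interval $[p,p+|f|-1]$.
A set of sites $X$ is \emph{sparse}
if its elements are at distance at least $\ell^7$
from each other and from the positions $0$ and $2mn$.
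For such a set, let $w(X)$ be the string obtained from $e^n\sigma$
by writing $f$ in the zone of every site from $X$.

\begin{mainlemma}
There are numbers $k,d \ge 1$, depending only on $A$,
such that the following holds for every suffix $\sigma$ and for all sufficiently large $\ell$.
If $A$ accepts $w(X)$ for every sparse set $X$ of size $k$,
then it accepts $w(Y)$ for some sparse set $Y$ of size $k+d$.
\end{mainlemma}

This implies Theorem~\ref{theorem_main}.
Indeed, for $\sigma=c^{k\lambda}$,
a string $w(X)$ is in the complement of $L$ if and only if $|X| \le k$,
and so $A$ does not recognize this complement.

The fault is designed so that a line passing high above it does not notice it.

\begin{lemma}\label{lemma_crossing}
There is a constant $H_0$, depending only on $A$, with the following property.
Consider a part of a line whose vector has a non-zero horizontal component.
Let this part begin and end at distance greater than $K$ from the zone of a site $p$,
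and let it visit the zone, for the first time at height greater than $H_0$.
Then its fragment from the first entry into the zone to the last exit from it
can be replaced with a computation of $A$ on the tape with a fault at $p$,
which has the same first and last configurations
and stays within distance $K$ from the zone.
\end{lemma}
\begin{proof}
Extend the line periodically in both directions.
The resulting infinite walk never retreats by more than $K$ positions.
Therefore, all its visits to the zone belong to the given fragment,
and the fragment stays within distance $K$ from the zone.

The horizontal component of the vector divides $D$,
so the shift by $D$ positions maps the infinite walk to itself, up to a change in height.
This gives a bijection between its passes through the first block $a^m$ of the zone
and its passes through the last such block,
and the corresponding passes consist of the same transitions.

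For each pair of corresponding passes, use Lemma~\ref{lemma_stretch}
to replace the former with a pass through $a^{m+\lambda}$
and the latter with a pass through $a^{m-\lambda}$.
All transitions made between the two blocks are shifted by $\lambda$ positions to the right,
and the remaining transitions keep their positions.
The new sequence of transitions agrees with the tape containing the fault,
and has the same total effect on the counter.

This sequence depends only on the closed walk repeated in the line
and on its placement relative to $p$ modulo $D$.
There are finitely many cases,
and if $H_0$ exceeds the length of all the resulting sequences,
then the counter stays positive.
\end{proof}

\section{The shape of a minimal computation}\label{section_minimal}

In view of Lemma~\ref{lemma_crossing},
a computation can notice a new fault in two ways:
by having a small counter value there, or by changing its direction in the plane.
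This section shows that, in a suitably chosen computation,
almost all changes of direction of this kind happen at moderate height.

The number $k$ will be defined in Section~\ref{section_switching}.
Until then, $k$ and $\sigma$ are arbitrary, and $\ell$ is sufficiently large.
Constants hidden in the $O$-notation may depend on $A$, $k$ and $\sigma$, but not on $\ell$ or $X$.
It is essential that the following constants depend on $A$ alone:
\begin{equation*}
	\Lambda=10K^4, \qquad
	B=3\Lambda K^2, \qquad
	H=\max(H_0,2B), \qquad
	M=(2K^3)!.
\end{equation*}

Let $X$ be a sparse set of size $k$, and let $A$ accept $w(X)$.
The \emph{obstacles} in $w(X)$ are position $0$, all positions greater than $2mn$,
and all positions in the zones of sites from $X$.
The \emph{depth} of a configuration is the minimum
of its height and its distance to the nearest obstacle.
At positive depth, the transitions of $A$ are exactly the edges of $G$.
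The points of positive depth between two neighbouring obstacles form a half-strip.

Split an accepting computation into \emph{pieces},
where a piece is either a single transition, considered to have exponent $1$,
or a line all of whose configurations have positive depth.
Among all accepting computations on $w(X)$ and all their partitions into pieces,
take those with the fewest pieces,
and among them choose one with the lexicographically least sequence of exponents.
This \emph{minimal computation} is denoted by $C(X)$.
None of its lines has zero vector, because such a line could be deleted.

\begin{definition}
A line in $C(X)$ is \emph{long} if its exponent is at least $\Lambda$.
The parts of $C(X)$ before the first long line, between consecutive long lines,
and after the last long line are called \emph{bends}.
A bend includes its first and last configurations, which may coincide.
A bend is \emph{free} if all its configurations have depth greater than $\Lambda$.
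The \emph{position} and the \emph{height} of a free bend are those of its first configuration.
\end{definition}

The first and the last bends are not free.
Hence, every free bend has an \emph{incoming line} and an \emph{outgoing line}, both long.
Their vectors will be denoted by $u=(u_1,u_2)$ and $v=(v_1,v_2)$,
and their determinant by $\Delta=\det(u,v)=u_1v_2-u_2v_1$.

\begin{claim}\label{claim_bends}
In the computation $C(X)$,
\begin{enumerate}
\item
	every free bend has at most $B$ transitions,
	and every configuration in a non-free bend has depth at most $B$;
\item
	every configuration occurs $O(1)$ times.
\end{enumerate}
\end{claim}
\begin{proof}
Any $K+1$ consecutive pieces contain a configuration of depth at most $K$,
for otherwise Lemma~\ref{lemma_straightening} would replace them with at most $K$ pieces.
A piece inside a bend has fewer than $\Lambda K$ transitions.
So a free bend has at most $K$ pieces and at most $\Lambda K^2$ transitions.
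In a non-free bend, every configuration is within $K+1$ pieces
from a configuration of depth at most $\Lambda$.
The depth changes by at most one at each step,
and $\Lambda+(K+1)\Lambda K \le B$. This proves (a).

Since all vectors of lines are non-zero,
a piece contains a given configuration at most $K$ times.
Let a configuration occur in the $i$-th and in the $j$-th piece, with $i<j$.
Then the pieces from the $i$-th to the $j$-th
can be replaced with a prefix of the former and a suffix of the latter,
each of which splits into at most $K$ pieces.
By minimality, $j-i<2K$, which proves (b).
\end{proof}

Further properties are obtained by changing the exponents of long lines.
\emph{Sliding a free bend by $r$} means
adding $rv_1$ to the exponent of its incoming line
and $-ru_1$ to the exponent of its outgoing line.
Since $rv_1u-ru_1v=(0,-r\Delta)$,
the end of the outgoing line keeps its position,
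and its height changes by $-r\Delta$.

\begin{claim}\label{claim_rigid}
In the computation $C(X)$,
\begin{enumerate}
\item
	every free bend has $\Delta \neq 0$;
\item
	no two consecutive bends are both free;
\item
	between any two free bends there is a configuration of height at most $\Lambda$.
\end{enumerate}
\end{claim}
\begin{proof}
For each assertion, its failure provides a non-zero change to the exponents
that preserves the total effect.

If (a) fails, then $ru+r'v=0$ for some integers $r,r'$, not both zero, with $|r|,|r'| \le K$.
Add them to the exponents of the two lines.

If (b) fails, let $u,v,g$ be the vectors of the three lines adjacent to the two bends.
Then $\det(v,g)u+\det(g,u)v+\det(u,v)g=0$,
and the last coefficient is non-zero by (a).
Add these coefficients to the three exponents.

If (c) fails for two free bends with determinants $\Delta$ and $\Delta'$,
then, by (b), they have no common line.
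Slide the first bend by $\Delta'$ and the second bend by $-\Delta$.
The part of the computation from the end of the outgoing line of the first bend
to the beginning of the incoming line of the second bend
is then moved vertically by at most $4K^4$.
Its heights were greater than $\Lambda$, so all its transitions remain applicable.

In all three cases, the exponents change by at most $2K^3<\Lambda$,
and the free bends in question move by at most $6K^4<\Lambda-K$ in each coordinate.
Consider the first or the last iteration of a modified line.
It either stays in place,
or adjoins one of these bends and moves together with it,
or, in case (c), moves vertically by at most $4K^4$ from heights greater than $\Lambda$.
So it remains in the same half-strip of positive depth,
and, by convexity, the whole line remains there.

Thus, the result is an accepting computation with the same number of pieces.
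The same is true for the opposite change to the exponents.
One of the two changes makes the sequence of exponents lexicographically less,
which is a contradiction.
\end{proof}

For a line adjacent to a free bend, call its end in this bend \emph{near}, and the other end \emph{far}.
By Claims~\ref{claim_rigid}(b) and~\ref{claim_bends}(a), the far end has depth at most $B$.
If the bend has height greater than $H$,
then all its configurations have height greater than $B$.
This gives the following observation.
\begin{quote}
$(*)$\quad
If a free bend has height greater than $H$,
and the far end of one of its lines is not lower than the near end,
then this far end is within distance $B$ from an obstacle.
\end{quote}

\begin{definition}
A free bend is \emph{remote} if its position is at distance at least $\ell^6$ from all obstacles.
It is \emph{regular} if it is remote,
its height $y$ satisfies $H<y \le \ell$,
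and both $u_2$ and $v_2$ are non-zero.
\end{definition}

\begin{claim}\label{claim_rare}
In $C(X)$, all remote bends of height greater than $H$, except for $O(n/\ell)$ of them, are regular.
\end{claim}
\begin{proof}
First, consider such bends of height at most $\ell$ with $u_2=0$ or $v_2=0$.
By $(*)$, the far end of the corresponding line is within distance $B$ from an obstacle,
and its height is at most $\ell+B$.
There are $O(\ell)$ such configurations,
and hence, by Claim~\ref{claim_bends}(b), $O(\ell)$ such bends.

It remains to count remote bends of height greater than $\ell$.
The idea is that moving such a bend allows the computation to come down in many different places,
so that too many such bends would give a shortcut.

Let $J$ be such a bend,
and let $z$ be the first configuration after $J$
that belongs to a bend and has height at most $\ell/2$.
Up to the last configuration that precedes $z$ and belongs to a bend,
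all heights after $J$ are greater than $\ell/2-K$.
By Claim~\ref{claim_rigid}(c), no free bend begins after $J$ and strictly before $z$.
In particular, different bends $J$ give different occurrences of $z$.
There are $O(\ell^2)$ configurations of height at most $\ell/2$ within distance $\ell$ from an obstacle.
Therefore, after discarding $O(\ell^2)$ bends,
it can be assumed that $z$ is at distance greater than $\ell$ from all obstacles.

Then $z$ is the first configuration of its bend.
Indeed, otherwise this bend would be non-free,
while $z$ would have height greater than $\ell/2-1$, and hence depth greater than $B$.
So $z$ is the end of a long line $E$ that descends from a height greater than $\ell/2$.
Let $g=(g_1,g_2)$ be its vector.
The height of $z$ is at most $B$.
If the bend of $z$ is not free, this follows from Claim~\ref{claim_bends}(a).
If it is free, then $E$ contains a configuration of height at most $\Lambda$ by Claim~\ref{claim_rigid}(c),
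and so $z$ has height at most $\Lambda+K$.

Each of the two lines of $J$ connects depth at most $B$ with depth at least $\ell-B$.
Hence, these lines, as well as $E$, have exponents at least $\ell/(3K)$.
For an integer $r$, modify the computation up to $z$ as follows.
\begin{itemize}
\item
	If $E$ is the outgoing line of $J$,
	add $rv_2$ to the exponent of the incoming line and $-ru_2$ to the exponent of $E$.
	This moves $z$ by $(r\Delta,0)$.
\item
	Otherwise, $E$ begins in a non-free bend at height greater than $\ell/2$,
	and so within distance $B$ from an obstacle.
	Since $z$ is far from obstacles, $g_1 \neq 0$.
	Slide $J$ by $rg_2$ and add $r\Delta$ to the exponent of $E$.
	This moves $z$ by $(r\Delta g_1,0)$.
\end{itemize}
Let $|r| \le \ell/(100K^4)$.
Then all exponents stay positive, and all displacements are at most $\ell/50$.
The bend $J$ and the two iterations adjoining it keep positive depth.
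In the second case, the part from the last iteration of the outgoing line to the first iteration of $E$
moves only vertically, from heights at least $\ell/2-K$.
The last iteration of $E$ moves only horizontally, and stays away from obstacles.
By convexity, the result is a computation with the same number of pieces.

Both $\Delta$ and, in the second case, $\Delta g_1$ divide $M$.
Thus, $z$ can be moved horizontally by any multiple of $M$
of absolute value at most $\ell/(100K^4)$.
Suppose that a later configuration $z'$, obtained in the same way from another bend,
has the same state and height as $z$, and their positions differ by such a multiple.
Then the modified prefix can be continued from $z'$,
giving an accepting computation with fewer pieces.
So there are no such pairs.
As the heights are at most $B$,
every interval of $\ell$ positions contains $O(1)$ occurrences of configurations $z$,
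and there are $O(n/\ell)$ of them in total.
\end{proof}

\section{Switching between computations}\label{section_switching}

If two computations on different strings reach the same configuration,
then the automaton can switch from one to the other.
At a given position, there are only boundedly many configurations of height at most $H$,
whereas regular bends have unboundedly many possible heights.
The goal of this section is to show that their exact height does not matter.

The \emph{type} of a regular bend consists of
the closed walks repeated in its incoming and outgoing lines,
the walk in $G$ formed by the bend itself,
and the residues of its position and height modulo $M$.
By Claim~\ref{claim_bends}(a), all types belong to a finite set depending only on $A$.
The \emph{orientation} of a type is the sign $\eta \in \{-1,1\}$ of the number $u_2v_2\Delta$.

\begin{claim}\label{claim_bridge}
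Let $J_1$ and $J_2$ be regular bends of the same type in $C(X_1)$ and in $C(X_2)$,
whose positions $x_1$ and $x_2$ satisfy $\ell^2 \le \eta(x_2-x_1) \le 2\ell^5$.
Then there is a walk in $G$, called a \emph{bridge},
from a configuration on the incoming line of $J_1$
to a configuration on the outgoing line of $J_2$,
which has positive heights and stays within distance $O(\ell^5)$ from $x_1$.
Furthermore, if $X_1=X_2$, then $J_2$ precedes $J_1$.
\end{claim}
\begin{proof}
Let $(x,y)$ be the vector from the first point of $J_1$ to the first point of $J_2$.
Then $(x,y)=ru+r'v$, where
\begin{equation*}
	r=\frac{xv_2-yv_1}{\Delta}, \qquad r'=\frac{yu_1-xu_2}{\Delta}.
\end{equation*}
These numbers are integers, because $x$ and $y$ are divisible by $M$,
and their absolute values are $O(\ell^5)$.
Since $\eta x \ge \ell^2$ and $|y| \le \ell$, the terms with $x$ determine the signs,
and so $ru_2>0$ and $r'v_2<0$.

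Take the incoming line of $J_1$ with $r$ added to its exponent,
then the walk forming the bend,
and then the outgoing line of $J_2$ with $r'$ added to its exponent.
Both exponents remain positive.
Indeed, if $r<0$, then $u_2<0$,
and the incoming line begins near an obstacle by $(*)$.
As $J_1$ is remote, its exponent is at least $(\ell^6-B)/K>|r|$.
If $r'<0$, then $v_2>0$, and the same argument applies to the outgoing line of $J_2$.
By the choice of $r$ and $r'$, this walk leads
from the beginning of the former line to the end of the latter.

The bridge consists of the copy of the bend and of the added iterations, if there are any.
It stays within distance $O(\ell^5)$ from $x_1$.
The copy of the bend is higher than $J_1$, because $ru_2>0$.
The iterations added before it ascend from the beginning of $J_1$,
and those added after it descend to the end of $J_2$.
So all heights in the bridge are greater than $H-B-K>0$.

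Finally, if $X_1=X_2$ and $J_1$ precedes $J_2$,
then the constructed walk gives an accepting computation on $w(X_1)$ with fewer pieces,
which is impossible.
\end{proof}

A bridge requires a certain distance between the bends.
In order to switch between two bends at the same site,
the automaton will first proceed to another bend of the same type nearby.

An \emph{event} in $C(X)$ is a moment at which either the height is at most $H$,
or a free bend begins.
By Claims~\ref{claim_bends}(b) and~\ref{claim_rigid}(c), there are $O(n)$ events.
Split their sequence into $\ell$ consecutive \emph{phases} of $O(n/\ell)$ events each.
A \emph{partner} of a regular bend in position $x$
is a regular bend of the same type that begins in the same phase,
in a position $x^+$ with $2\ell^2 \le \eta(x-x^+) \le \ell^5$.
By Claim~\ref{claim_bridge}, a bend always precedes its partner.

\begin{definition}
Let $\rho=|f|+2B$.
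A \emph{test} of a site $p \notin X$ is an event in $C(X)$ within distance $\rho$ from $p$.
A test is \emph{good} in the following two cases.
\begin{itemize}
\item
	Its configuration $(q,x,y)$ has $y \le H$. Then its \emph{type} is $(q,x-p,y)$.
\item
	It is the beginning of a regular bend that has a partner.
	Then its \emph{type} is the type of this bend.
\end{itemize}
\end{definition}

All types of good tests belong to a finite set $\Theta$
that depends only on $A$, and not on $k$, $\sigma$ or $\ell$.
The numbers in the Main Lemma are now defined as
\begin{equation*}
	k=|\Theta|+2, \qquad d=|\Theta|!.
\end{equation*}
For the rest of the proof, it is assumed that $A$ accepts $w(X)$ for all sparse sets $X$ of size $k$,
so that all the computations $C(X)$ are defined.

\begin{claim}\label{claim_sites}
For every fixed $N$ and for all sufficiently large $\ell$,
there is a sparse set $S$ of $N$ sites, such that, for every $X \subseteq S$ of size $k$,
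\begin{enumerate}
\item
	all tests of sites from $S \setminus X$ in $C(X)$ are good;
\item
	no phase of $C(X)$ contains tests of two different sites from $S \setminus X$.
\end{enumerate}
\end{claim}
\begin{proof}
Choose $N$ sites independently and uniformly at random.
With probability $1-O(\ell^7/n)$, they are distinct and form a sparse set.
Fix any $k$ of these choices, forming a sparse set $X$.
The other choices are independent of $C(X)$.

Consider the regular bends in $C(X)$ without partners.
For a fixed phase, a fixed type and a fixed interval of length $\ell^5$,
any two such bends are at distance less than $2\ell^2$,
or else one would be a partner of the other.
So these bends occupy $O(\ell \cdot \frac{n}{\ell^5} \cdot \ell^2)=O(n/\ell^2)$ positions.

If $X \cup \{p\}$ is sparse, then every free bend testing $p$ is remote.
By the above estimate and by Claim~\ref{claim_rare},
only $O(n/\ell)$ such sites $p$ have a test that is not good.
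So a given choice is one of them with probability $O(1/\ell)$.

Every phase contains tests of $O(n/\ell)$ sites.
Hence, two given choices are tested in a common phase
with probability $\ell \cdot O(1/\ell^2)=O(1/\ell)$.

The number of conditions to be met depends only on $N$ and $k$.
Therefore, for large $\ell$, all of them hold with positive probability.
\end{proof}

Let $S$ be such a set, with $N$ to be chosen later.
For $X \subseteq S$ of size $k$,
list all tests of sites from $S \setminus X$ in the order they occur in $C(X)$.
In every maximal group of consecutive tests of the same site, the first test is called a \emph{checkpoint}.
It is labelled with a pair $(p,\theta)$, its site and its type.
The first and the last configurations of $C(X)$ are also checkpoints,
labelled with $\start$ and $\finish$.

\begin{definition}
For $Y \subseteq S$, the graph $\Gamma(Y)$ has the set of vertices
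$((S \setminus Y) \times \Theta) \cup \{\start,\finish\}$.
It has an edge from a vertex $\alpha$ to a vertex $\beta$
if, for some $X \subseteq Y$ of size $k$,
a checkpoint of $C(X)$ is labelled with $\alpha$, and the next one with $\beta$.
\end{definition}

Different edges of a path in $\Gamma(Y)$ may come from computations on different strings.
The next two claims show that they can be assembled into a single computation on $w(Y)$.

\begin{claim}\label{claim_replay}
Let $X \subseteq Y \subseteq S$ and $|X|=k$.
Assume that a part of $C(X)$ contains no tests of sites from $Y \setminus X$,
and begins and ends at distance greater than $\rho$ from all these sites.
Then there is a computation on $w(Y)$ with the same first and last configurations.
\end{claim}
\begin{proof}
Let $p \in Y \setminus X$,
and consider a configuration of this part within distance $K$ from the zone of $p$.
It is not a test, so its height is greater than $H$, and its depth is greater than $B$.
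Hence, it does not belong to a non-free bend.
It does not belong to a free bend either:
such a bend would lie entirely within distance $\rho$ from $p$,
and its beginning would be a test of $p$ inside the given part.

Therefore, every visit to the zone is made by a long line,
and the intersection of this line with the given part
begins and ends at distance greater than $K$ from the zone.
In particular, the vector of the line has a non-zero horizontal component.
Apply Lemma~\ref{lemma_crossing} to all such lines and sites.
The replaced fragments do not overlap,
and all other transitions are made in positions where $w(X)$ and $w(Y)$ agree.
\end{proof}

\begin{claim}\label{claim_graph}
If $\Gamma(Y)$ has a path from $\start$ to $\finish$, then $A$ accepts $w(Y)$.
\end{claim}
\begin{proof}
Let $X,X' \subseteq Y$ be of size $k$, and let $\alpha,\beta$ be vertices of $\Gamma(Y)$.
Let $z$ be a checkpoint of $C(X)$ labelled with $\alpha$,
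and let $z',z''$ be consecutive checkpoints of $C(X')$ labelled with $\alpha,\beta$.
It suffices to construct a computation on $w(Y)$ from $z$ to $z''$,
and then the claim follows by induction along the path.

Between $z'$ and $z''$ there are no tests of sites from $Y \setminus X'$.
If $\alpha=\start$, or if $\alpha$ labels a test of height at most $H$,
then $z$ and $z'$ are the same configuration, and Claim~\ref{claim_replay} applies.

Otherwise, $z$ and $z'$ begin regular bends $J$ and $J'$ of the same type,
both within distance $\rho$ from a site $p \in S \setminus Y$.
Let $J^+$ be a partner of $J$.
By Claim~\ref{claim_bridge}, there is a bridge
from the incoming line of $J^+$ to the outgoing line of $J'$.
It lies within distance $O(\ell^5)$ from $p$,
and thus far from all other sites of $S$ and from the ends of $e^n$.
So it is a computation on $w(Y)$.

Since $J$ precedes $J^+$,
the bridge starts in a configuration of $C(X)$ between $z$ and the beginning of $J^+$.
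All events in this period belong to one phase, which contains a test of $p$.
By Claim~\ref{claim_sites}(b), there are no tests of sites from $Y \setminus X$ among them.
Then Claim~\ref{claim_replay} gives a computation on $w(Y)$ from $z$ to the start of the bridge.

From $z'$ to the end of the bridge, $C(X')$ follows the bend $J'$ and its outgoing line,
and so stays within distance $O(\ell^5)$ from $p$.
The checkpoint $z''$ is near another site of $S$ or in position $0$, and hence it comes later.
One more application of Claim~\ref{claim_replay} leads from the end of the bridge to $z''$.
\end{proof}

\section{How to pass by extra faults without counting them}\label{section_pumping}

The counter has now been eliminated from the problem.
It remains to find a set $Y \subseteq S$ of size $k+d$
for which $\Gamma(Y)$ has a path from $\start$ to $\finish$.

For every $X \subseteq S$ of size $k$,
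the labels of the checkpoints of $C(X)$ form a path from $\start$ to $\finish$ in $\Gamma(X)$.
Delete cycles from it to obtain a simple path $\pi(X)$.
The elements of $X$ split the other sites into $k+1$ \emph{gaps},
numbered $0, \ldots, k$ from left to right.

Every subset of $S$ of size $2k+1$ is given a \emph{colour} as follows.
Let $X$ consist of its second, fourth, \ldots, $2k$-th elements in increasing order.
The remaining elements are \emph{representatives} of the gaps of $X$, one for each gap.
In the path $\pi(X)$, keep only the vertices $(p,\theta)$ in which $p$ is a representative,
and replace each $p$ with the number of its gap.
The colour is the resulting string over the alphabet $\{0,\ldots,k\} \times \Theta$.
No letter occurs in it twice, so the number of colours depends only on $A$.

Ramsey's theorem~\cite{Ramsey} states that, for all numbers $r$, $s$ and $t$, there is a number $N$,
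such that, whenever the $r$-element subsets of an $N$-element set are coloured in $s$ colours,
some $t$-element subset has all its $r$-element subsets of the same colour.
Choose $N$ in Claim~\ref{claim_sites} accordingly.
Then $S$ contains sites
\begin{equation*}
	p_0 < x_1 < p_1 < x_2 < \ldots < x_{k+d} < p_{k+d},
\end{equation*}
any $2k+1$ of which have the same colour $W$.
Let $Y=\{x_1,\ldots,x_{k+d}\}$.

The desired path will follow the string $W$, with the numbers of gaps shifted.
A letter $(i,\theta)$ taken \emph{with shift} $s \in \{0,\ldots,d\}$
denotes the vertex $(p_{i+s},\theta)$ of $\Gamma(Y)$.
Letters with $i=0$ and $i=k$ are called \emph{extreme}.
The only \emph{allowed} shift is $0$ for $i=0$, and $d$ for $i=k$.
For the other letters, all shifts are allowed.

\begin{claim}\label{claim_shifts}
Let $(i,\theta)$ and $(i',\theta')$ be consecutive letters of $W$,
with allowed shifts $s$ and $s'$.
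Assume that either $s=s'$, or $|i'-i| \ge 2$ and $(i'-i)(s'-s)>0$.
Then $\Gamma(Y)$ has a path from $(p_{i+s},\theta)$ to $(p_{i'+s'},\theta')$.

Also, there are paths from $\start$ to the first letter of $W$,
and from the last letter of $W$ to $\finish$, with any allowed shifts.
If $W$ is empty, there is a path from $\start$ to $\finish$.
\end{claim}
\begin{proof}
Every sequence $0=s_0 \le s_1 \le \ldots \le s_k \le s_{k+1}=d$
defines a set $X=\{x_{1+s_1},\ldots,x_{k+s_k}\} \subseteq Y$ of size $k$.
Its gap number $h$ contains the site $p_{h+s_h}$,
and if $s_h=s_{h+1}$, then this gap contains no elements of $Y$.
The assumptions allow the sequence to be chosen
with $s_i=s_{i+1}=s$ and $s_{i'}=s_{i'+1}=s'$.

Take the sites $p_{h+s_h}$ as representatives.
The colour is $W$, and therefore $\pi(X)$ visits $(p_{i+s},\theta)$ and later $(p_{i'+s'},\theta')$.
Suppose that a vertex with a site $x \in Y \setminus X$ lies between them.
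Then $x$ is in a gap other than $i$ and $i'$.
Making $x$ the representative of its gap produces a colour
in which the letters $(i,\theta)$ and $(i',\theta')$ are not consecutive.
But this colour is also $W$, a contradiction.
Hence, the part of $\pi(X)$ between the two vertices is a path in $\Gamma(Y)$.

The assertions about $\start$ and $\finish$ are proved in the same way,
with only one gap prescribed, or none.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
If $W$ has no extreme letters, then it can be followed with shift $0$ throughout.
Otherwise, the prefix up to the first extreme letter is followed with the shift of that letter,
and the same is done for the suffix beginning with the last extreme letter.
It remains to follow each substring from one extreme letter to the next.
If their gap numbers are equal, then the shift is kept constant.

Consider a substring leading from gap $0$ to gap $k$,
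along which the shift has to grow from $0$ to $d$.
If the gap number increases by at least $2$ at some step,
then, by Claim~\ref{claim_shifts}, the shift can be changed from $0$ to $d$ at that step.

Otherwise, all the numbers $1,\ldots,k-1$ occur in the substring,
and their first occurrences come in increasing order.
Since $k-1>|\Theta|$, two of these first occurrences are of the form
$(i,\theta)$ and $(i+j,\theta)$, with $1 \le j \le |\Theta|$.
The part of $W$ from the former to the latter has no extreme letters,
and so it can be followed with any constant shift $s$.
This leads from $(p_{i+s},\theta)$ to $(p_{i+s+j},\theta)$,
which is the letter $(i,\theta)$ with shift $s+j$.
The number $j$ divides $d$.
Follow the substring with shift $0$ up to the letter $(i,\theta)$,
and then repeat this part with shifts $0, j, \ldots, d-j$.
This leads to the letter $(i,\theta)$ with shift $d$,
from which the rest of the substring is followed with shift $d$.

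A substring leading from gap $k$ to gap $0$ is handled symmetrically.
Either the gap number decreases by at least $2$ at some step,
and the shift is changed from $d$ to $0$ there,
or there is a part from $(i,\theta)$ to $(i-j,\theta)$ without extreme letters, with $1 \le j \le |\Theta|$,
which is repeated with shifts $d, d-j, \ldots, j$.

Thus, $\Gamma(Y)$ has a path from $\start$ to $\finish$,
and $A$ accepts $w(Y)$ by Claim~\ref{claim_graph}.
The set $Y$ is sparse and has size $k+d$.
This proves the Main Lemma, and with it Theorem~\ref{theorem_main}.
\end{proof}

\section{2NCA are weaker than two-way pushdown automata}\label{section_pushdown}

A counter cannot keep a running sum while it is used to compare two blocks.
A pushdown store can do both at once.

\begin{theorem}
There is a deterministic context-free language not recognized by any 2NCA.
In particular, 2NCA are strictly weaker than nondeterministic two-way pushdown automata.
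\end{theorem}
\begin{proof}
The language $L$ is recognized by the following one-way deterministic pushdown automaton.
Before each substring $a^{i_h}b^{j_h}$, it pushes a separator.
It pushes a token for every $a$,
and for every $b$ it pops a token, unless there is a separator on top.
This leaves $\max(i_h-j_h,0)$ new tokens,
and so the total number of tokens equals the excess.
For every $c$, the automaton pops the topmost token together with all separators above it,
and rejects if there is no token.
It accepts if the input is well-formed and a token remains.
The latter condition is available at every moment,
if each stack symbol records whether there is a token below it.

Deterministic context-free languages are closed under complementation,
so the complement of $L$ is one of them.
By Theorem~\ref{theorem_main}, no 2NCA recognizes it.
On the other hand, every 2NCA is a special case of a two-way pushdown automaton.
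\end{proof}

\section{A deterministic two-head automaton that no 2NCA can simulate}\label{section_heads}

A counter can be regarded as a second head that does not read the input.
Since the Main Lemma allows any suffix,
it also shows that nondeterminism does not make up for this blindness.

\begin{theorem}
There is a language recognized by a deterministic two-way finite automaton with two heads,
but not by any 2NCA.
\end{theorem}
\begin{proof}
Let $L'$ consist of all strings $a^{i_1}b^{j_1} \ldots a^{i_r}b^{j_r}(ca^s)^{t+1}$,
with $r$, $s$, $t$ and all $i_h$, $j_h$ positive,
in which at most $t$ of the numbers $i_1,\ldots,i_r$ are greater than $s$.

A two-head automaton first checks the form of the input,
comparing neighbouring blocks to verify that all symbols $c$ are followed by equally many symbols $a$.
Then it places its second head at the first $c$.
For each block $a^{i_h}$, it compares this block with the block following the second head,
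and returns the second head to its symbol $c$.
If $i_h>s$, the second head advances to the next $c$,
and if there is none, the automaton rejects.
It accepts after all blocks have been processed.

For any 2NCA, take $m$ and $k$ as defined above, and let $\sigma=(ca^m)^{k+1}$.
Then $w(X) \in L'$ if and only if $|X| \le k$.
By the Main Lemma, this 2NCA does not recognize $L'$.
\end{proof}

\section{Conclusion}

The results of this paper show that,
although the complement of every 2NCA language can be recognized in nondeterministic logarithmic space,
a single counter is not enough for that, even if the original automaton is one-way.

Several questions are left open.
The proof needs the relevant parts of the input to be hidden among many similar ones.
For that reason, it does not apply to the language of \v{D}uri\v{s} and Galil~\cite{DurisGalil},
which consists of lists of strings whose first element occurs again,
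and it would be interesting to know whether a 2NCA can recognize that language.
The proof also says nothing about unary or bounded languages.
Finally, Martynova and Okhotin~\cite{MartynovaOkhotin} used two faults
to separate unambiguous tree-walking automata from nondeterministic ones.
Here an accepting computation on a faulty string is assembled from computations on many different strings,
so their argument does not carry over directly,
and the power of unambiguous two-way one-counter automata remains to be determined.

\end{document}
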